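\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bc}{\mathbb C}
\newcommand{\bp}{\mathbb P}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
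\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\tr}{tr}

\title[The lifting conjecture in characteristic zero]{The lifting conjecture for pointed curves is false in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_{g,n}$ be the moduli space of smooth $n$-pointed complex curves of genus $g$, where $g\geq 2$ and $n\geq 1$. We show that unless $(g,n)=(2,1)$, it contains a complete curve which is not the image of any complete subvariety of $M_{g,n+1}$. This settles Choi's lifting conjecture over the complex numbers; in positive characteristic the conjecture is a theorem. We also lower the Diaz bound by one for complete subvarieties through a very general point of $M_{g,n}$, when $g\geq 3$ and $n\geq 2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

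In this note we determine when every complete family of smooth $n$-pointed curves of genus $g$ can be given one more marked point after a finite base change. We work over $\bc$ unless we say otherwise. We write $M_{g,n}$ for the coarse moduli space of smooth projective curves of genus $g\geq 2$ with $n$ distinct ordered points. Subvarieties are irreducible.

\begin{definition}\label{def:lifts}
A complete subvariety $V\subseteq M_{g,n}$ \emph{lifts} if it is the image of a complete subvariety of $M_{g,n+1}$ under the map forgetting the last point.
\end{definition}

For $n\geq 1$ the fibers of the forgetful map are affine curves. A complete subvariety of $M_{g,n}$ is therefore finite over its image in $M_{g,1}$. Diaz proved that complete subvarieties of $M_g$ have dimension at most $g-2$ \cite{Diaz}, so those of $M_{g,n}$ have dimension at most $g-1$. Finding the true maximum is a long-standing problem.

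The classical examples come from Kodaira's construction \cite{Kodaira}. It takes covers branched along disjoint sections of a complete family, so it begins with a lifting problem. For instance, a lift of a complete surface in $M_{3,1}$ gives a complete surface in $M_6$, and Zaal produced such a surface in characteristic $p>2$ \cite{Zaal}. Choi introduced the \emph{lifting conjecture}, which asks that every complete subvariety of $M_{g,n}$ lift, and proved it in positive characteristic \cite{Choi}. He deduced that, in positive characteristic, a complete surface passes through a general point of $M_{g,n}$ for all $g\geq 3$ and $n\geq 1$.

\begin{remark}
Choi's proof uses Keel's theorem that the relative log canonical bundle of the universal curve is semiample in positive characteristic. Keel also showed that this bundle is not semiample in characteristic zero \cite{Keel}. That excludes one construction of lifts, but not lifts coming from other linear systems. To our knowledge, the conjecture has remained open over $\bc$.
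\end{remark}

We prove the following.

\begin{theorem}\label{thm:main}
Let $g\geq 2$ and $n\geq 1$. Every complete subvariety of $M_{g,n}$ lifts if and only if $(g,n)=(2,1)$. In all other cases, $M_{g,n}$ contains a complete curve which does not lift.
\end{theorem}

The failure of lifting also constrains the dimensions of complete subvarieties. Recall that a very general curve $C$ has $\End(\Jac C)=\bz$.

\begin{theorem}\label{thm:general point}
Let $g\geq 3$ and $n\geq 2$. Let $V\subseteq M_{g,n}$ be a complete subvariety containing a point $(C,x_1,\dots,x_n)$ with $\End(\Jac C)=\bz$. Then either $V$ lies in a fiber of $M_{g,n}\to M_g$, or $V$ is generically finite over its image in $M_g$. In particular,
\[
\dim V\leq g-2,
\]
and no complete surface passes through a very general point of $M_{3,n}$.
\end{theorem}

Thus, if $r$ is the largest dimension of a complete subvariety of $M_g$ through such a curve $C$, the corresponding number is $r+1$ with one marked point and at most $r$ with two or more. We do not determine $r$, and we do not improve the bound $g-1$ for subvarieties on which all the Jacobians have extra endomorphisms.

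\subsection{Methods}\label{subsec:methods}
A lift gives a divisor on the family of curves which avoids the marked sections. Its line bundle is trivial on every infinitesimal neighborhood of those sections. In characteristic $p$, a line bundle trivial on a section has a power which is trivial on any given infinitesimal neighborhood. In characteristic zero there are obstructions. Keel's example comes from the first of them, and we borrow this idea from him.

The difficulty is that all line bundles on the family must be excluded. We take the base of the family to be a very general member of a pencil on a suitable surface $Y$. If the members lift, then Proposition~\ref{prop:pencil} shows that lifts can be chosen whose line bundles come from the threefold lying over $Y$. Testing a family on very general curves in its base is a familiar technique; compare \cite{GHMS}. There are then two cases.

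\begin{enumerate}
\item[Case $1$:] $n=1$ and $g\geq 3$. Here $Y$ is the total space of a non-isotrivial family of smooth curves over a complete curve. The first-order obstruction leaves essentially one line bundle. Its second-order obstruction is the obstruction to choosing a projective structure on each fiber holomorphically.
\item[Case $2$:] $n\geq 2$. Here the curve $C$ is fixed and $Y\subseteq C^n$. We move $n-1$ points together using a map to an elliptic curve, and let the last point move freely. The obstructions of order zero and one are then incompatible.
\end{enumerate}

The fact about projective structures needed in Case $1$ is well known: they form a torsor on moduli space whose class is a non-zero multiple of the Hodge class \cite{ZT,BS,BB}. We include a short proof of the statement we use, by the computation with the Schiffer kernel which also underlies \cite{BCFP}.

\subsection{Structure of the paper}
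Section~\ref{sec:background} contains preliminaries. In Section~\ref{sec:reduction} we pass from lifts of the members of a pencil to a single line bundle. Section~\ref{sec:one point} treats Case $1$ and proves Theorem~\ref{thm:general point}. Section~\ref{sec:several points} treats Case $2$ and proves Theorem~\ref{thm:main}. In Section~\ref{sec:examples} we describe some families which do lift.

\section{Background on families, infinitesimal neighborhoods, and bidifferentials}\label{sec:background}

By a \emph{family of curves} we mean a smooth projective morphism whose fibers are connected curves of genus $g$.

\subsection{Families of pointed curves}
Every irreducible complete curve in $M_g$ is the image of a smooth projective curve carrying a family, as one sees by adding a level structure. For $g\geq 3$ such a curve passes through every point of $M_g$, because the boundary of the Satake compactification has codimension at least two. The space $M_2$ is affine. See \cite[Chapter 2]{HM} for these facts.

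\begin{lemma}\label{lem:lift gives curve}
Let $\cC\to W$ be a family of curves over a smooth projective curve, and let $\Sigma$ be the union of $n$ disjoint sections. Suppose that the image of $W$ in $M_{g,n}$ is a curve which lifts. Then $\cC\setminus\Sigma$ contains a complete curve.
\end{lemma}

\begin{proof}
In terms of the moduli stacks, $\cC\setminus\Sigma=W\times_{\cM_{g,n}}\cM_{g,n+1}$. The maps $W\to\cM_{g,n}$ and $\cM_{g,n+1}\to M_{g,n+1}$ are proper. Hence $\cC\setminus\Sigma\to M_{g,n+1}$ is proper, and its image is the full preimage of the image of $W$. The preimage of a lift is therefore complete and has positive dimension.
\end{proof}

\subsection{Infinitesimal neighborhoods}
For an effective divisor $\Gamma$, we write $k\Gamma$ for the subscheme with ideal $\cO(-k\Gamma)$. Let $\Gamma$ be a section of a family of curves $\cC\to Y$, and let $\cI$ be the ideal of $\Gamma$ in $3\Gamma$. The projection to $Y$ makes $\cI$ a vector bundle of rank two on $Y$. It also gives a splitting $\cO_{3\Gamma}^\times=\cO_Y^\times\times(1+\cI)$. The logarithm identifies $1+\cI$ with $\cI$, so
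\begin{equation}\label{eq:kernel}
\ker\bigl(\Pic(3\Gamma)\to\Pic(\Gamma)\bigr)\cong H^1(Y,\cI).
\end{equation}
This is compatible with base change in $Y$. In particular, the kernel is torsion-free.

For a constant family we can compute the first-order obstruction in cohomology. Let $Y$ be a smooth projective variety, $C$ a smooth projective curve, and $\cL$ a line bundle on $Y\times C$. We write its K\"unneth decomposition as
\begin{equation}\label{eq:kunneth}
c_1(\cL)=\mu+\phi+a\pt,\qquad \mu\in H^2(Y),\quad \phi\in H^1(Y)\otimes H^1(C).
\end{equation}
Here $\pt\in H^2(C)$ is the class of a point, and $a$ is the degree of $\cL$ on $\{y\}\times C$. For a morphism $u:Y\to C$, we write $\Gamma_u$ both for the graph of $u$ and for the map $(\mathrm{id},u):Y\to Y\times C$.

\begin{lemma}\label{lem:first order}
There is a class $\gamma\in H^1(Y,\Omega^1_Y)\subseteq H^2(Y,\bc)$ with the following properties.
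\begin{enumerate}
\item $\gamma+\overline{\gamma}=\Gamma_u^*(\phi+2a\pt)$.
\item Let $W\subseteq Y$ be a smooth closed subvariety. If the restriction of $\cL$ to $2\Gamma_u\cap(W\times C)$ is pulled back from $W$, then $\gamma$ maps to zero in $H^1(W,\Omega^1_Y|_W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit pullbacks along the projections and write $\Omega^1_{Y\times C}=\Omega^1_Y\oplus\Omega^1_C$. Let $c'$ be the component of $c_1(\cL)$ in
\[
H^1(Y\times C,\Omega^1_C)=\bigl(H^{0,1}(Y)\otimes H^{1,0}(C)\bigr)\oplus H^{1,1}(C).
\]
Then $c'=\phi'+a\pt$ with $\phi'+\overline{\phi'}=\phi$. So $\gamma=\Gamma_u^*c'$ satisfies (1).

Up to a constant, $c'$ is represented by the cocycle $d_C\log g_{ij}$, where the $g_{ij}$ are transition functions of $\cL$ and $d_C$ is the derivative along $C$. Put $W_2=2\Gamma_u\cap(W\times C)$. The restriction of $c'$ to the graph over $W$ is, up to the same constant, the image of $\cL|_{W_2}$ under the map on $H^1$ induced by
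\[
d_C\log:\cO_{W_2}^\times\to u^*\Omega^1_C|_W.
\]
This homomorphism kills $\cO_W^\times$, so the restriction vanishes under the hypothesis of (2). Applying $du:u^*\Omega^1_C\to\Omega^1_Y$ gives (2).
\end{proof}

We write $\delta\in H^1(C)\otimes H^1(C)$ for the middle K\"unneth component of the diagonal $\Delta\subseteq C\times C$. If $F_1$ and $F_2$ are the classes of the fibers of the projections, then $[\Delta]=F_1+F_2+\delta$ and $\delta\cdot\Delta=-2g$. The integral Hodge classes in $H^1(C)\otimes H^1(C)$ correspond to the endomorphisms of $\Jac C$. If $\End(\Jac C)=\bz$, they are the integer multiples of $\delta$.

\subsection{Bidifferentials}\label{subsec:bidifferentials}
Let $p:S\to B$ be a family of curves over a smooth curve, let $\omega=\omega_{S/B}$, and let $\Delta\subseteq S\times_BS$ be the diagonal. Put
\[
\cK=(\omega\boxtimes\omega)(2\Delta).
\]
The restriction of $\cK$ to $\Delta$ is canonically trivial: we send a section to its \emph{biresidue}, the coefficient of $dx\,dy/(x-y)^2$ in a fiber coordinate.

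Over a disc in $B$, choose a symplectic basis $\alpha_i,\beta_i$ for the first homology of the fibers. Let $v_1,\dots,v_g$ be the sections of $p_*\omega$ with $\int_{\alpha_j}v_i=1$ if $i=j$ and $0$ otherwise, and let $\tau_{ij}=\int_{\beta_j}v_i$ be the period matrix. We need two classical facts.

\begin{proposition}\label{prop:classical}
In this setting, the following hold.
\begin{enumerate}
\item Over the disc there is a symmetric holomorphic section $\cB$ of $\cK$ with biresidue $1$ such that $\int_{\alpha_j}\cB(x,\cdot)=0$ and $\int_{\beta_j}\cB(x,\cdot)=2\pi i\,v_j(x)$.
\item The dual of the Kodaira--Spencer map, scaled by a universal non-zero constant, is a holomorphic bundle map $\kappa:p_*\omega^{2}\to\Omega^1_B$ with $\kappa(v_iv_j)=d\tau_{ij}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The section in (1) is the fundamental normalized bidifferential; see \cite[Chapter II]{Fay}. Part (2) says that the codifferential of the period map is multiplication of differentials; see \cite[Chapter XI]{ACG}.
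\end{proof}

\section{Reduction to a line bundle on a threefold}\label{sec:reduction}

All our pencils have finite reduced base locus and smooth connected general member. The sections in the next statement need not be disjoint.

\begin{proposition}\label{prop:pencil}
Let $f:\cC\to Y$ be a family of curves over a smooth projective surface, let $\Sigma\subseteq\cC$ be a non-empty finite union of sections, and let $\{W_t\}_{t\in\bp^1}$ be a pencil on $Y$. Suppose that $f^{-1}(W_t)\setminus\Sigma$ contains a complete curve for uncountably many $t$. Then there is a line bundle $\cL$ on $\cC$ such that
\begin{enumerate}
\item $\cL$ has positive degree on the fibers of $f$,
\item for all but finitely many $t$, the restriction of $\cL$ to some Zariski neighborhood of $\Sigma\cap f^{-1}(W_t)$ in $f^{-1}(W_t)$ is pulled back from $W_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde Y\to Y$ be the blow-up of the base points. Let $\widetilde f:\widetilde\cC\to\widetilde Y$ and $\widetilde\Sigma$ be the pullbacks of $f$ and $\Sigma$. The fiber of $\widetilde\cC\to\bp^1$ over $t$ is $f^{-1}(W_t)$.

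Consider the open part of the relative Hilbert scheme of $\widetilde\cC\to\bp^1$ which parametrizes one-dimensional subschemes disjoint from $\widetilde\Sigma$. It is a countable union of quasi-projective varieties, and its image in $\bp^1$ is uncountable. So one of these varieties dominates $\bp^1$, and it contains a locally closed curve $U'$ which is finite and surjective over a dense open subset $U\subseteq\bp^1$.

The universal subscheme over $U'$ is proper over $U$. Its image in $\widetilde\cC|_U$ is closed, is disjoint from $\widetilde\Sigma$, and has a one-dimensional fiber over each point of $U$. Let $D$ be the closure of a two-dimensional component of this image. Then $D$ is a prime divisor on $\widetilde\cC$ which avoids $\widetilde\Sigma$ over $U$. It meets some fiber of $\widetilde f$ lying over $U$. It does not contain that fiber, because the fiber meets $\widetilde\Sigma$. Therefore $D$ has positive degree on the fibers of $\widetilde f$.

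The threefold $\widetilde\cC$ is the blow-up of $\cC$ along finitely many fibers of $f$, and the exceptional divisors are pulled back from $\widetilde Y$. Hence $\cO(D)$ is the tensor product of a line bundle $\cL$ pulled back from $\cC$ and a line bundle pulled back from $\widetilde Y$. This $\cL$ satisfies (1). It satisfies (2) for $t\in U$, using the complement of $D$ as the neighborhood.
\end{proof}

\section{The obstruction for one marked point}\label{sec:one point}

In this section $p:S\to B$ is a family of curves over a smooth projective curve. We keep the notation of \S\ref{subsec:bidifferentials}. We regard the first projection $f:S\times_BS\to S$ as a family of curves with the section $\Delta$. It defines a map $S\to M_{g,1}$, which is finite if $p$ is not isotrivial.

\begin{theorem}\label{thm:one point}
Suppose that $p$ is not isotrivial and has a fiber $C$ with $\End(\Jac C)=\bz$. Then $S$ contains a smooth curve whose image in $M_{g,1}$ does not lift.
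\end{theorem}

We first prove the statement about projective structures mentioned in \S\ref{subsec:methods}.

\begin{lemma}\label{lem:projective structures}
If $\cK|_{3\Delta}$ is trivial, then $p$ is isotrivial.
\end{lemma}

\begin{proof}
The biresidue of a trivializing section is a nowhere vanishing holomorphic function on $S$, hence a non-zero constant. We rescale the section and average it with its image under the exchange of the factors. This gives a symmetric section $\Omega$ of $\cK|_{3\Delta}$ with biresidue $1$. A symmetric function of $(x,y)$ which vanishes on the diagonal vanishes there to order two. So any two symmetric sections of $\cK|_{3\Delta}$ with biresidue $1$ differ by a section of $\cK(-2\Delta)|_\Delta=\omega^2$.

Over a disc in $B$, put $P=\operatorname{Im}\tau$ and consider the Schiffer kernel
\[
\cS(x,y)=\cB(x,y)-\pi\sum_{i,j}(P^{-1})_{ij}\,v_i(x)v_j(y).
\]
Fix $x$. By Proposition~\ref{prop:classical}(1) and the identity $\tau-\overline\tau=2iP$, the differential $\cS(x,\cdot)$ has the same periods as the antiholomorphic form $-\pi\sum(P^{-1})_{ij}v_i(x)\overline{v_j}$. For two choices of symplectic basis, the resulting differentials $\cS(x,\cdot)$ differ by a holomorphic form. Its class is antiholomorphic, so it is zero. Thus $\cS$ does not depend on the basis.

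It follows that $Q=\cS|_{3\Delta}-\Omega$ is a global $C^\infty$ section of $p_*\omega^2$, and $\xi=\kappa(Q)$ is a $C^\infty$ form of type $(1,0)$ on $B$. Let $b$ be a local coordinate and let $\tau'=d\tau/db$. By Proposition~\ref{prop:classical}(2),
\[
\xi=\kappa(\cB|_{3\Delta}-\Omega)-\pi\tr(P^{-1}\tau')\,db.
\]
The first term is holomorphic, and $\partial P/\partial\overline b=-\overline{\tau'}/2i$. Therefore
\[
d\xi=\frac{\pi}{2i}\tr\bigl(P^{-1}\overline{\tau'}P^{-1}\tau'\bigr)\,db\wedge d\overline b.
\]
Since $\tau'$ is symmetric, the trace is the sum of the squared absolute values of the entries of $P^{-1/2}\tau'P^{-1/2}$. Stokes' theorem now forces $\tau'=0$ everywhere, and $p$ is isotrivial by the Torelli theorem.
\end{proof}

\begin{proposition}\label{prop:no line bundle}
Under the hypotheses of Theorem~\ref{thm:one point}, every line bundle $\cL$ on $S\times_BS$ which is trivial on $3\Delta$ has degree zero on the fibers of $f$.
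\end{proposition}

\begin{proof}
Write $c_1(\cL|_{C\times C})=\mu+\phi+a\pt$ as in \eqref{eq:kunneth}. We apply Lemma~\ref{lem:first order} with $Y=W=C$ and $u=\mathrm{id}$, and find that $\phi\cdot\Delta=-2a$. Since $\cL$ has degree zero on the diagonal, we get $\deg\mu=a$. The hypothesis on $C$ gives $\phi=k\delta$ for an integer $k$. Hence $a=gk$ and
\[
c_1(\cL|_{C\times C})=k(gF_1+gF_2+\delta),\qquad c_1(\cK|_{C\times C})=2(gF_1+gF_2+\delta).
\]

Let $\iota$ be the exchange of the factors, and put $\mathcal P=\cL\otimes\iota^*\cL\otimes\cK^{-k}$. The first Chern class of $\mathcal P$ vanishes on one fiber of $S\times_BS\to B$, and hence on all of them. So on each fiber $\mathcal P$ has the form $N_1\boxtimes N_2$ with $N_1$ and $N_2$ of degree zero. Since $\iota^*\mathcal P\cong\mathcal P$, we have $N_1\cong N_2$. Since $\mathcal P|_\Delta$ is trivial, so is $N_1\otimes N_2$. Thus $\mathcal P^2$ is trivial on every fiber, and is pulled back from $B$. It is trivial on $\Delta\cong S$, and $\Pic(B)\to\Pic(S)$ is injective, so $\mathcal P^2$ is trivial.

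We conclude that $\cK^{2k}$ is trivial on $3\Delta$. Now $\cK|_{3\Delta}$ lies in the torsion-free group \eqref{eq:kernel}, and it is non-trivial by Lemma~\ref{lem:projective structures}. Therefore $k=0$, and so $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one point}]
Let $\cI$ be the ideal of $\Delta$ in $3\Delta$, viewed as a vector bundle on $S$ through $f$. By Serre duality and Serre vanishing, there is a very ample line bundle $H$ on $S$ with $H^1(S,\cI\otimes H^{-1})=0$. Then
\[
H^1(S,\cI)\to H^1(W,\cI|_W)
\]
is injective for every $W\in|H|$.

Choose a general pencil in $|H|$, and suppose that the images of all its smooth members lift. Lemma~\ref{lem:lift gives curve} and Proposition~\ref{prop:pencil}, with $\Sigma=\Delta$, give a line bundle $\cL$ on $S\times_BS$. Twisting by a line bundle pulled back along $f$ preserves both conclusions of the proposition, so we may assume that $\cL|_\Delta$ is trivial.

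Let $W$ be a general member of the pencil. The restriction of $\cL$ to $3\Delta\cap f^{-1}(W)$ is pulled back from $W$ and is trivial along the section, so it is trivial. Thus the class of $\cL|_{3\Delta}$ in $H^1(S,\cI)$ given by \eqref{eq:kernel} restricts to zero on $W$, and so it is zero. Hence $\cL$ is trivial on $3\Delta$. It has positive degree on the fibers of $f$, which contradicts Proposition~\ref{prop:no line bundle}.
\end{proof}

This completes Case $1$. We can now bound the dimension of complete subvarieties.

\begin{proof}[Proof of Theorem~\ref{thm:general point}]
Let $Z$, $V_1$ and $V_2$ be the images of $V$ in $M_g$, $M_{g,1}$ and $M_{g,2}$. Suppose that $0<\dim Z<\dim V$. Then every fiber of $V\to Z$ has positive dimension. The map $V\to V_1$ is finite and the fibers of $M_{g,1}\to M_g$ are irreducible curves, so $V_1$ is the full preimage of $Z$.

Choose an irreducible curve in $Z$ through the point $C$, and a family $S\to B$ over a smooth finite cover of it. The image of $S$ lies in $V_1$. Every irreducible curve in $V_1$ is the image of a component of its preimage in $V_2$, so it lifts. This contradicts Theorem~\ref{thm:one point}.

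Hence either $Z$ is a point or $\dim V=\dim Z$. In the first case $\dim V\leq 1\leq g-2$. In the second, $\dim V\leq g-2$ by the theorem of Diaz.
\end{proof}

\section{The obstruction for several marked points}\label{sec:several points}

We write $\Conf_n(C)\subseteq C^n$ for the space of $n$ distinct ordered points on $C$. Its map to $M_{g,n}$ has finite fibers.

\begin{theorem}\label{thm:several points}
Let $C$ be a smooth projective curve of genus $g\geq 2$, and let $n\geq 2$. If $n\geq 3$, assume that there is a map $h:C\to E$ of degree two to an elliptic curve. Then $\Conf_n(C)$ contains a smooth complete curve whose image in $M_{g,n}$ does not lift.
\end{theorem}

\subsection{Construction of the surface}\label{subsec:surface}
Put $m=n-1$. We first define a complete curve $T\subseteq\Conf_m(C)$ and a line bundle $A$ of degree $2g-2$ on $C$.

If $m=1$, we take $T=C$ and $A=\omega_C$. If $m\geq 2$, let $R\subseteq E$ be the branch locus of $h$, which has $2g-2$ points. Choose torsion points $e_1=0,e_2,\dots,e_m$ of $E$ such that the translates $R-e_k$ are pairwise disjoint. Put
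\[
T=\{(x_1,\dots,x_m)\in C^m : h(x_k)=h(x_1)+e_k\text{ for all }k\},\qquad A=h^*\cO_E\bigl((g-1)[0]\bigr).
\]
The curve $T$ is a fiber product of double covers of $E$ with disjoint non-empty branch loci, so it is smooth and connected. It lies in $\Conf_m(C)$ because the $e_k$ are distinct.

In both cases the maps $x_k:T\to C$ all have degree $d=2^{m-1}$. The line bundles $x_k^*A$ differ from one another by torsion, because the $e_k$ are torsion.

Let $Y=T\times C$, with projections $t:Y\to T$ and $x_n:Y\to C$. We also view $x_1,\dots,x_m$ as maps on $Y$. For $k\leq m$, let $s_k\subseteq Y$ be the curve $x_n=x_k$. These curves are pairwise disjoint, and their complement $Y^\circ$ is a closed subvariety of $\Conf_n(C)$. Put
\[
F=x_n^*\pt,\qquad G=x_1^*\pt=\dots=x_m^*\pt.
\]
If $\psi$ is a cohomology class on a product of two curves and $u,v$ are maps from $Y$ to the factors, we write $\psi(u,v)$ for its pullback to $Y$. Then
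\begin{equation}\label{eq:intersections}
s_k=F+G+\delta(x_k,x_n),\qquad F\cdot G=F\cdot s_k=G\cdot s_k=d,\qquad s_k^2=-(2g-2)d.
\end{equation}
Finally, consider the line bundle
\[
L=x_n^*(\omega_C^2\otimes A^{-1})\otimes x_1^*A\otimes\cO_Y(2s_1+\dots+2s_m),
\]
whose class is $(2g-2)(F+G)+2\sum s_k$.

\begin{lemma}\label{lem:contraction}
A power of $L$ defines a birational morphism $\nu:Y\to\overline Y$ onto a normal projective surface. It contracts each $s_k$ to a point and is an isomorphism on $Y^\circ$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a theta divisor on $\Jac C$, and let $\partial:C\times C\to\Jac C$ be the difference map. The class of $\partial^*\Theta$ is $gF_1+gF_2+\delta$. Put
\[
L_A=\bigl((\omega_C^2\otimes A^{-1})\boxtimes A\bigr)(2\Delta).
\]
Then $L_A\otimes\partial^*\cO(-2\Theta)$ has zero first Chern class and is trivial on $\Delta$. It therefore has the form $N\boxtimes N^{-1}$ with $N\in\Pic^0(C)$, and is pulled back along $\partial$ from $\Pic^0(\Jac C)$. Thus $L_A$ is the pullback of an ample line bundle, and in particular it is semiample.

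For $r$ sufficiently divisible and every $k\leq m$, we have
\[
L^r\cong(x_n,x_k)^*L_A^r\otimes\cO_Y\Bigl(2r\sum_{j\neq k}s_j\Bigr).
\]
So the base locus of $L^r$ lies in $\bigcup_{j\neq k}s_j$ for every $k$. As the $s_j$ are disjoint, it is empty. We have $L\cdot s_k=0$ by \eqref{eq:intersections}. Also, $L$ has positive degree on every other irreducible curve, because it is the sum of an ample class and $2\sum s_k$. The Stein factorization of the morphism defined by $L^r$ is the required map.
\end{proof}

\subsection{Choice of the pencil}
Fix an embedding $\overline Y\subseteq\bp^N$ given by a power of $L$. By Serre vanishing, there is an integer $q\geq 3$ such that
\begin{equation}\label{eq:vanishing}
H^1\bigl(\overline Y,(\nu_*\Omega^1_Y)(q)\bigr)=0.
\end{equation}
We take a general pencil of sections of $\overline Y$ by hypersurfaces of degree $q$ and pull it back to $Y$. Its base locus is non-empty, finite, reduced and contained in $Y^\circ$. Its general member is a smooth connected complete curve in $Y^\circ$. The next two lemmas describe what restriction to such a member can kill.

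\begin{lemma}\label{lem:restriction zero}
If a line bundle $M$ on $Y$ is trivial on all but finitely many members of the pencil, then $c_1(M)$ lies in the $\bq$-span of $s_1,\dots,s_m$.
\end{lemma}

\begin{proof}
We first show that the sections of $\overline Y$ with reducible support have codimension at least two in the linear system. Every section is connected. So a reducible one either passes through one of the points $\nu(s_k)$ or is singular at a point of $Y^\circ$. Let $\Lambda_k$ be the hyperplane of sections through $\nu(s_k)$. For $y\in Y^\circ$, let $\Lambda_y$ be the linear subspace of sections singular at $y$, which has codimension three. The closure $\Lambda$ of the union of the $\Lambda_y$ is irreducible and has positive codimension.

Since $q\geq 3$, each system $\Lambda_k$ or $\Lambda_y$ has a single base point and defines a map with two-dimensional image. By Bertini's theorem, its general member is irreducible. The reducible sections form a constructible set, and we have shown that it is not dense in $\Lambda$ or in any $\Lambda_k$. This proves the claim.

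It follows that every member of our pencil has exactly one component other than the $s_k$. Let $\widetilde Y\to\bp^1$ be obtained by blowing up the base points. The pullback of $M$ is trivial on the general fiber, so it is represented by a divisor supported on fibers. Its class is then a rational combination of the class of a fiber and the $s_k$. Intersecting with an exceptional curve of $\widetilde Y\to Y$ shows that the coefficient of the fiber is zero.
\end{proof}

\begin{lemma}\label{lem:restriction one}
Let $W$ be a member of the pencil, and suppose that $\gamma\in H^1(Y,\Omega^1_Y)$ maps to zero in $H^1(W,\Omega^1_Y|_W)$. Then $\gamma\cdot c_1(\nu^*M)=0$ for every line bundle $M$ on $\overline Y$.
\end{lemma}

\begin{proof}
Let $w$ be the equation of $W$. By hypothesis, $\gamma=w\gamma_0$ for some $\gamma_0\in H^1(Y,\Omega^1_Y(-W))$. The class $c_1(\nu^*M)$ is represented by a \v Cech cocycle on a cover pulled back from $\overline Y$, so it comes from $H^1(\overline Y,\nu_*\Omega^1_Y)$. Hence $w\,c_1(\nu^*M)\in H^1(Y,\Omega^1_Y(W))$ comes from the group in \eqref{eq:vanishing}, and is zero. Therefore
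\[
\gamma\cup c_1(\nu^*M)=\gamma_0\cup w\,c_1(\nu^*M)=0\quad\text{in }H^2(Y,\Omega^2_Y).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:several points}}
Suppose that the images in $M_{g,n}$ of all smooth members of the pencil contained in $Y^\circ$ lift. We apply Lemma~\ref{lem:lift gives curve} and Proposition~\ref{prop:pencil} to the constant family $Y\times C\to Y$, taking for $\Sigma$ the union of the graphs $\Gamma_1,\dots,\Gamma_n$ of $x_1,\dots,x_n$. We obtain a line bundle $\cL$ on $Y\times C$. Write
\[
c_1(\cL)=\mu+\phi_T+\phi_C+a\pt,\qquad \phi_T\in H^1(T)\otimes H^1(C),\quad \phi_C\in H^1(C)\otimes H^1(C),
\]
using \eqref{eq:kunneth} and $H^1(Y)=H^1(T)\oplus H^1(C)$. We know that $a>0$, and we will show that $a=0$.

Define rational numbers $\ell,r_1,\dots,r_m$ and a class $\chi\in H^1(T)\otimes H^1(C)\subseteq H^2(Y)$ by
\[
\phi_C(x_n,x_n)=\ell F,\qquad \phi_T(t,x_j)=r_jG,\qquad \chi=\phi_C(x_n,x_1).
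\]

\textbf{Order zero:}
For $j\leq m$, the line bundles $\Gamma_n^*\cL$ and $\Gamma_j^*\cL$ agree on all but finitely many members of the pencil. By Lemma~\ref{lem:restriction zero}, the class
\[
\Gamma_n^*c_1(\cL)-\Gamma_j^*c_1(\cL)=(a+\ell)F-(a+r_j)G+\phi_T(t,x_n)-\phi_C(x_n,x_j)
\]
lies in the span of the $s_k$. The last two terms lie in $H^1(T)\otimes H^1(C)$. Comparing the coefficients of $F$ and $G$ with \eqref{eq:intersections} gives
\[
r_j=-2a-\ell\qquad\text{for all }j\leq m.
\]
Write the class for $j=1$ as $\sum b_ks_k$. Then
\begin{equation}\label{eq:order zero}
\sum_kb_k=a+\ell,\qquad \phi_T(t,x_n)=\chi+\sum_kb_ks_k-(a+\ell)(F+G).
\end{equation}
We intersect the second identity with $s_j$. On this curve $x_n=x_j$, so the left side gives $dr_j=-d(2a+\ell)$. The right side gives $\chi\cdot s_j-(2g-2)d\,b_j-2d(a+\ell)$. Therefore
\begin{equation}\label{eq:coefficients}
(2g-2)d\,b_j=\chi\cdot s_j-d\ell.
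\end{equation}

\textbf{Order one:}
Let $\gamma$ be the class given by Lemma~\ref{lem:first order} for $u=x_n$. Using \eqref{eq:order zero}, we have
\[
\gamma+\overline\gamma=\phi_T(t,x_n)+(\ell+2a)F=\chi+\sum_kb_ks_k+aF-(a+\ell)G.
\]
By Lemma~\ref{lem:first order}(2) and Lemma~\ref{lem:restriction one}, this class is orthogonal to the class $N$ of any line bundle pulled back from $\overline Y$. Such a class has $N\cdot s_k=0$ for all $k$. If also $N\cdot F=N\cdot G$, we obtain
\begin{equation}\label{eq:order one}
\chi\cdot N=\ell\,(F\cdot N).
\end{equation}

\textbf{Comparing the two conditions:}
We claim that $\chi\cdot s_j=d\ell$ for all $j\leq m$. For $j=1$ this follows from the definitions, since $x_n=x_1$ on $s_1$.

Suppose that $j\geq 2$, so that $m\geq 2$. Let $\Phi_0$ be the class of a fiber of the map $C\times C\to E$ given by $(x,y)\mapsto h(x)-h(y)$, and put $\Phi=\Phi_0(x_n,x_1)$. The function $h(x_n)-h(x_1)$ is constant on each $s_k$. So its general fiber lies in $Y^\circ$, and $\Phi$ is the class of a line bundle pulled back from $\overline Y$. We have $\Phi\cdot F=\Phi\cdot G=2d$. The map $(x_n,x_1):Y\to C\times C$ has degree $d$, so \eqref{eq:order one} with $N=\Phi$ gives
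\[
d\,(\phi_C\cdot\Phi_0)=\chi\cdot\Phi=2d\ell.
\]
The same map sends $s_j$ onto the fiber over $e_j$. That fiber is smooth and connected and has degree two over $C$, so $s_j$ covers it with degree $d/2$. Hence $\chi\cdot s_j=\frac d2(\phi_C\cdot\Phi_0)=d\ell$, which proves the claim.

Now \eqref{eq:coefficients} shows that every $b_j$ is zero, and \eqref{eq:order zero} gives $a=-\ell$. Finally, we apply \eqref{eq:order one} to $N=c_1(L)$, a multiple of which is pulled back from $\overline Y$. Since $\chi\cdot F=\chi\cdot G=0$, we get
\[
2md\,\ell=\chi\cdot c_1(L)=\ell\,\bigl(F\cdot c_1(L)\bigr)=(2g-2+2m)d\,\ell.
\]
Thus $\ell=0$, and so $a=0$. This contradiction proves the theorem. \qed

\medskip
This completes Case $2$, and we can finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case $1$: Suppose that $n=1$ and $g\geq 3$. Choose a curve $C$ with $\End(\Jac C)=\bz$ and a complete curve in $M_g$ through it. Theorem~\ref{thm:one point} applies to a family over a smooth finite cover of that curve.

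Case $2$: Suppose that $n\geq 2$. Theorem~\ref{thm:several points} applies to a double cover of an elliptic curve branched at $2g-2$ points.

There remains $(g,n)=(2,1)$. Since $M_2$ is affine, a complete subvariety of $M_{2,1}$ is either a point or a fiber of $M_{2,1}\to M_2$. Points lift, and the fibers lift by Proposition~\ref{prop:abelian} below.
\end{proof}

\section{Examples}\label{sec:examples}

Lifts exist whenever the curves of the family map to a fixed abelian variety. This use of the difference map is classical.

\begin{proposition}\label{prop:abelian}
Let $S\to B$ be a family of curves over a smooth projective variety, possibly a point. Suppose that there is a morphism $u$ from $S$ to an abelian variety which is non-constant on every fiber. Then the image of $S$ in $M_{g,1}$ lifts.
\end{proposition}

\begin{proof}
Choose an effective ample divisor $H$ on the abelian variety which does not contain the origin. The set
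\[
D=\{(x,y)\in S\times_BS: u(x)-u(y)\in H\}
\]
is closed and disjoint from the diagonal. By ampleness, it meets every fiber of the first projection. Some component of $D$ surjects onto $S$, and its image in $M_{g,2}$ is a lift.
\end{proof}

When $B$ is a point, we can take $u$ to be the Abel--Jacobi map. The proposition also applies to Kodaira's families \cite{Kodaira}, whose fibers are branched covers of one fixed curve. They give complete surfaces in $M_{g,2}$ lying over curves in $M_g$. So the first assertion of Theorem~\ref{thm:general point} is false without a hypothesis on the Jacobian.

\begin{remark}
We used that $\bc$ is uncountable to find curves which do not lift. However, the conjecture fails over every algebraically closed field $k$ of characteristic zero. For $g\geq 3$ there is a curve $C$ over $\overline\bq$ with $\End(\Jac C)=\bz$: by \cite{Zarhin}, one can take $y^2=P(x)$, where $P\in\bq[x]$ has degree $2g+1$ and Galois group $S_{2g+1}$. Choose a complete curve in $M_g$ through $C$ defined over $\overline\bq$, and let $V$ be its preimage in $M_{g,1}$. A lift of $V$ over $k$ would be defined over a finitely generated extension of $\overline\bq$. It would therefore give a lift over $\bc$, which Theorem~\ref{thm:general point} excludes.
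\end{remark}

\end{document}
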